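# Sharp asymptotic uniform convexity of the predual and the odd duals of the James tree space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Girardi proved that $JT^*$ is asymptotically uniformly convex and that the modulus of $JT_*$ has power type 3. We show that both moduli have power type 2, which answers a question of Perreau, and we determine their exact asymptotics:
$$\bar\delta_{JT_*}(\varepsilon)\sim\frac{3-\sqrt5}{4}\,\varepsilon^2,\qquad \bar\delta_{JT^*}(\varepsilon)\sim\frac{5-\sqrt{17}}{8}\,\varepsilon^2\qquad(\varepsilon\to0).$$
The second formula holds for every dual of $JT$ of odd order. No renorming improves the exponent. We prove the corresponding sharp results for $JT_p$, $1<p<\infty$.

## 1. Introduction

All spaces are real. The modulus of asymptotic convexity of an infinite-dimensional Banach space $Z$ is
$$\bar\delta_Z(\varepsilon)=\inf_{\|f\|=1}\ \sup_{Y}\ \inf_{g\in Y,\ \|g\|=1}\big(\|f+\varepsilon g\|-1\big),$$
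where $Y$ runs over the closed subspaces of finite codimension. The space is *asymptotically uniformly convex* (AUC) if $\bar\delta_Z(\varepsilon)>0$ for all $\varepsilon>0$. The modulus has *power type* $r$ if $\bar\delta_Z(\varepsilon)\ge c\varepsilon^r$ on $(0,1]$ for some $c>0$.

Fix $1<p<\infty$ and let $q=p/(p-1)$. Let $T$ be the dyadic tree. The space $JT_p$ is the completion of $c_{00}(T)$ under
$$\|x\|=\sup\Big\{\Big(\sum_{i=1}^n\Big|\sum_{t\in S_i}x(t)\Big|^p\Big)^{1/p}:\ S_1,\dots,S_n\text{ disjoint segments}\Big\}.\tag{1}$$
Its predual $(JT_p)_*$ is the closed span of the coordinate functionals in $JT_p^*$. The James tree space [J] is $JT=JT_2$.

### Previous results

Schachermayer [S] proved that $JT^*$ has the Kadec–Klee property. Using his estimates, Girardi proved that $\bar\delta_{JT_*}(\varepsilon)\ge k\varepsilon^3$ for some $k>0$, and that $JT^*$ is AUC, with no power type stated [G, Theorems 3 and 5]. Perreau [P, Question 5] asked whether the exponent 3 can be improved and what exponent holds for $JT^*$, and suggested that the answer should be 2. I know of no earlier improvement of Girardi's bounds for $\bar\delta$.

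Quadratic estimates were obtained recently for the weaker *midpoint* property [O1, O2]. For example, if $\|f+\varepsilon g\|$ is replaced by the average of $\|f\pm\varepsilon g\|$, then [O1] gives the lower bound $\sqrt{1+\varepsilon^2/12}-1$ for a class of spaces that includes $JT_*$. That class also contains spaces with no equivalent AUC norm, so these estimates do not bound $\bar\delta$.

### New results

For $j=1,2$ put
$$\kappa_j=\max\{\alpha^p+j(\alpha+\beta)^p:\ \alpha,\beta\ge0,\ \alpha^p+\beta^p=1\},\qquad c_j=\kappa_j^{1-q}.$$

**Theorem 1.** *Let either $j=1$ and $Z=(JT_p)_*$, or $j=2$ and $Z$ be any of the odd duals $JT_p^*,JT_p^{***},\dots$, with its canonical norm.*

**(A)** *For every $f\in Z$ and $\eta>0$ there is a closed subspace $Y\subset Z$ of finite codimension such that*
$$\|f+g\|\ge\big(\|f\|^q+c_j\|g\|^q\big)^{1/q}-\eta\qquad(g\in Y).$$
*Hence $\bar\delta_Z(\varepsilon)\ge(1+c_j\varepsilon^q)^{1/q}-1$ for all $\varepsilon>0$.*

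**(B)** *For $0<\varepsilon<1$,*
$$\bar\delta_Z(\varepsilon)\le\Big(1+c_j\Big(\frac{\varepsilon}{1-\varepsilon}\Big)^q\Big)^{1/q}-1.$$
*Hence $c_j$ is the best constant in* (A), *and $\lim_{\varepsilon\to0}\bar\delta_Z(\varepsilon)/\varepsilon^q=c_j/q$.*

**(C)** *The modulus of every equivalent norm on $Z$ is $O(\varepsilon^q)$ as $\varepsilon\to0$.*

For $p=2$, the numbers $\kappa_1$ and $\kappa_2$ are the largest eigenvalues of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}3&2\\2&2\end{smallmatrix}\right)$, namely $(3+\sqrt5)/2$ and $(5+\sqrt{17})/2$. Thus
$$\bar\delta_{JT_*}(\varepsilon)\ge\sqrt{1+\tfrac{3-\sqrt5}{2}\,\varepsilon^2}-1,\qquad \bar\delta_{JT^*}(\varepsilon)\ge\sqrt{1+\tfrac{5-\sqrt{17}}{4}\,\varepsilon^2}-1,$$
and both constants are optimal. In particular, the modulus of $JT^*$ is strictly smaller than that of $JT_*$ for small $\varepsilon>0$. The restriction to odd duals is necessary: none of $JT_p^{**},JT_p^{****},\dots$ is AUC (Proposition 7).

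### Method

We join a vector $x$ that almost norms $f$ to a vector $u$ that almost norms $g$, one subtree at a time. In each subtree we add a correction at the root. It moves all path sums of $u$ into a suitably placed interval. When $f$ involves an infinite branch through the subtree, a second correction far along that branch restores the value of $f$. The index $j$ counts the corrections.

A correction at the roots of the subtrees, with a sign chosen by a threshold rule, also appears in the midpoint argument of [O1]. There it cancels when $f+g$ and $f-g$ are averaged. The sharp estimates and the second correction are new here. We do not use Schachermayer's estimates.

## 2. Tree spaces and their duals

Let $o$ be the root of $T$ and $|t|$ the level of $t\in T$. Let $\Gamma$ be the set of infinite branches, viewed as subsets of $T$, and let $\gamma_n$ be the node of $\gamma\in\Gamma$ at level $n$. To treat all odd duals at once, put
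$$T_k=T\cup(\Gamma\times[k]),\qquad [k]=\{1,\dots,k\},\quad k\ge0.$$
Extend the order of $T$ by $t<(\gamma,1)<\dots<(\gamma,k)$ for $t\in\gamma$. A reader interested only in $JT_*$ and $JT^*$ may take $k=0$, so that $T_k=T$.

Write $[s,t]=\{r:s\le r\le t\}$ and $V_v=\{t\in T_k:t\ge v\}$. A set is *convex* if it contains $[s,t]$ whenever it contains $s$ and $t$. A *segment* is a convex chain, possibly empty or infinite. For a segment $S$ put $S^*(x)=\sum_{t\in S}x(t)$. Let $X_k$ be the completion of $c_{00}(T_k)$ under (1), with unit vectors $e_t$ and coordinate functionals $e_t^*$. Thus $X_0=JT_p$.

The following facts are immediate from (1).

**(a)** For $x\in c_{00}(T_k)$ it suffices to use intervals $[s,t]$ with $s,t\in\operatorname{supp}x$. Two such intervals that meet both contain the larger of their lower endpoints. So $\|x\|$ depends only on the ordered set $\operatorname{supp}x$ and the values of $x$ on it.

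**(b)** If $A_1,\dots,A_n$ are disjoint convex sets, then $\sum_i\|x1_{A_i}\|^p\le\|x\|^p$. Equality holds if they cover $\operatorname{supp}x$ and points of different $A_i$ are incomparable.

**(c)** For disjoint segments, $\|\sum a_iS_i^*\|\le(\sum|a_i|^q)^{1/q}$. Hence every sequence of distinct coordinate functionals is weakly null.

**(d)** A segment not containing $v$ is either contained in $V_v$ or disjoint from $V_v$.

By (b), if the restrictions of a function on $T$ to the sets $\{|t|\le N\}$ are bounded in norm, then they form a Cauchy sequence. Such a function therefore belongs to $X_0$.

The next proposition is essentially known; for $p=2$ see Lindenstrauss and Stegall [LS], and also [Br]. We include a proof for completeness. Besides Milman's converse to the Krein–Milman theorem, it uses two classical results.

* Rainwater [R]: a bounded sequence that converges at each extreme point of the dual ball is weakly Cauchy.
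* Haydon [H]: if $X$ contains no isomorphic copy of $\ell_1$, then $B_{X^*}$ is the norm-closed convex hull of its extreme points.

**Proposition 2.**

1. *The functionals $e_t^*$ $(t\in T_k)$ and $\gamma^*$ $(\gamma\in\Gamma)$ span a dense subspace of $X_k^*$. In particular, $\omega_\gamma=w^*\text{-}\lim_n e_{\gamma_n}$ exists in $X_k^{**}$.*
2. *$X_k^{**}$ is isometric to $X_{k+1}$. Hence the dual of $JT_p$ of order $2k+1$ is isometric to $X_k^*$.*

*Proof.* (1) First let $k=0$, and let $\mathcal D$ be the closed span of the given functionals. Let $K$ consist of all sums $\sum_{i\ge1}a_iS_i^*$ with disjoint segments $S_i$ and $\sum|a_i|^q\le1$. By (c), $K\subset \mathcal D\cap B_{X_0^*}$.

The set $K$ is weak* compact. Indeed, given a sequence in $K$, arrange each sum so that $|a_i|\le i^{-1/q}$. Pass to a subsequence along which each $a_i$ converges and each indicator $1_{S_i}$ converges pointwise. The limits define an element of $K$. It is the weak* limit of the subsequence, because the terms with $i>m$ contribute at most $m^{-1/q}$ at any $e_t$. Since $K$ is symmetric and norming, Milman's theorem shows that it contains the extreme points of $B_{X_0^*}$.

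By Haydon's theorem, it now suffices to show that every bounded sequence $(u_n)$ in $X_0$ has a weakly Cauchy subsequence. Pass to a coordinatewise convergent subsequence and subtract its limit, which lies in $X_0$. So assume that $u_n\to0$ coordinatewise and $\|u_n\|\le C$. Finitely many distinct branches have disjoint tails, so
$$\limsup_n\sum_{\gamma\in\Lambda}|\gamma^*(u_n)|^p\le C^p\qquad(\Lambda\subset\Gamma\text{ finite}).$$
Fix $\eta>0$. As long as some branch not yet selected has $\limsup|\gamma^*(u_n)|>\eta$, select it and pass to a subsequence on which $\gamma^*(u_n)$ converges to a number of modulus greater than $\eta$. This stops after at most $(C/\eta)^p$ steps. Doing this for $\eta=1,1/2,\dots$ and diagonalizing gives a subsequence that converges at every $\gamma^*$, hence on $\mathcal D$. By Rainwater's theorem it is weakly Cauchy.

For $k\ge1$, (b) shows that $X_k$ is the topological direct sum of $X_0$ and an $\ell_p$-sum of $k$-dimensional spaces indexed by $\Gamma$. The coordinate functionals span a dense subspace of the dual of the second summand. This proves (1).

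(2) Label the chain above $\gamma$ in $T_{k+1}$ as $(\gamma,0)<\dots<(\gamma,k)$. Define $U:c_{00}(T_{k+1})\to X_k^{**}$ by $Ue_t=e_t$ for $t\in T_k$ and $Ue_{(\gamma,0)}=\omega_\gamma$.

Given $x$, obtain $x_n\in X_k$ by replacing each $e_{(\gamma,0)}$ by $e_{\gamma_n}$. By (a), $\|x_n\|=\|x\|$ for large $n$. Since $x_n\to Ux$ weak*, we get $\|Ux\|\le\|x\|$.

Conversely, take disjoint intervals $I_i\subset T_{k+1}$ with endpoints in $\operatorname{supp}x$. Replace each lower endpoint of the form $(\gamma,0)$ by $\gamma_n$, and intersect the resulting intervals with $T_k$. For large $n$ this gives disjoint segments $S_i$ of $T_k$. Moreover, $S_i$ contains a tail of $\gamma$ exactly when $(\gamma,0)\in I_i$. So $(Ux)(S_i^*)=I_i^*(x)$, and (c) gives $\|Ux\|\ge\|x\|$. Thus $U$ extends to an isometry on $X_{k+1}$.

To see that $U$ is onto, let $\varphi\in X_k^{**}$. By (b), the restrictions of $t\mapsto\varphi(e_t^*)$ to the sets $\{t\in T:|t|\le N\}$ have norm at most $\|\varphi\|$. After subtracting an element of $X_0$, we may therefore assume that $\varphi(e_t^*)=0$ for all $t\in T$. Put
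$$x_\gamma=\varphi(\gamma^*)e_{(\gamma,0)}+\sum_{i=1}^k\varphi(e^*_{(\gamma,i)})e_{(\gamma,i)}.$$
The same replacement of intervals, together with (c), gives $\sum_{\gamma\in\Lambda}\|x_\gamma\|^p\le\|\varphi\|^p$ for finite $\Lambda$. By (b), $x=\sum_\gamma x_\gamma$ converges in $X_{k+1}$. Now $Ux$ and $\varphi$ agree on all the functionals in (1), so they are equal. ∎

## 3. Three elementary lemmas

Fix $W\ge0$. A *window* is a closed real interval of length $W$ that contains $0$. For a window $I$ and $z\in I$, let $d_I(z)$ be the distance from $z$ to the farther endpoint of $I$.

**Lemma 3.** *Let $Q_0=0,Q_1,\dots,Q_n$ be real numbers. There is a window $I$ such that*
$$|z-Q_i|\le\max\Big(W,\ \max_{l\le i}|Q_l-Q_i|\Big)\qquad(z\in I,\ 0\le i\le n).$$

*Proof.* If the numbers have diameter at most $W$, take a window containing all of them.

Otherwise let $r$ be the first index for which $\{Q_0,\dots,Q_r\}$ has diameter greater than $W$. After a reflection, we may assume that $Q_r<Q_m-W$, where $m<r$ and $Q_m=\max_{i<r}Q_i$. Put $I=[Q_m-W,Q_m]$. For $i<r$ we have $Q_i\in I$. Hence $I$ is a window, and $|z-Q_i|\le W$ for these $i$. For $i\ge r$, the inclusion $I\subset[Q_r,Q_m]$ gives $|z-Q_i|\le\max(|Q_r-Q_i|,|Q_m-Q_i|)$. ∎

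A *profile* is a function of the form
$$F(z)=\max_{(a,D)\in\mathcal A}\big(|z-a|^p-D\big),$$
where $\mathcal A$ is a finite nonempty set of pairs with $D\ge|a|^p$. Profiles are convex. A window is *good* for $F$ if $F\le W^p$ on it.

**Lemma 4.**

1. *If $I$ is good for a profile $F$, then $F(z)\le d_I(z)^p$ for $z\in I$.*
2. *Let $F,G$ be profiles given by sets $\mathcal A,\mathcal B$, each having a good window. Suppose that $\Delta\ge0$ and*
$$|b-a|^p-D-E\le\Delta\qquad\big((a,D)\in\mathcal A,\ (b,E)\in\mathcal B\big).\tag{2}$$
*Then there is a window $I$ such that*
$$F(z)+G(z')\le\Delta+d_I(z)^p+W^p\qquad(z,z'\in I).$$

*Proof.* (1) Write $I=[l,r]$ and fix $(a,D)\in\mathcal A$. If $a\in I$, then $|z-a|^p-D\le d_I(z)^p$. If $a<l$, then $(z-a)^p-(z-l)^p$ is nondecreasing on $I$, so
$$(z-a)^p-D\le(z-l)^p+\big((r-a)^p-D-W^p\big)\le(z-l)^p\le d_I(z)^p.$$
The case $a>r$ is symmetric.

(2) The windows are $I_\sigma=[\sigma-W,\sigma]$ for $0\le\sigma\le W$. Let $I_{\sigma_F}$ be good for $F$ and $I_{\sigma_G}$ good for $G$. After reflecting both profiles if necessary, assume that $\sigma_F\le\sigma_G$. For $\sigma\in[\sigma_F,\sigma_G]$ we have $\sigma-W\in I_{\sigma_F}$ and $\sigma\in I_{\sigma_G}$. Therefore
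$$F(\sigma-W)\le W^p,\qquad G(\sigma)\le W^p.\tag{3}$$

Consider the two closed subsets
$$\{\sigma:F(\sigma)\le W^p\},\qquad\{\sigma:G(\sigma-W)\le W^p\}$$
of $[\sigma_F,\sigma_G]$. They contain $\sigma_F$ and $\sigma_G$ respectively. If they have a common point $\sigma$, then $I_\sigma$ is good for both profiles, by (3) and convexity. Part (1) then finishes the proof.

Otherwise, by connectedness, some $\sigma$ lies in neither set. Write $I_\sigma=[l,r]$. Then $F(r)>W^p$ and $G(l)>W^p$. By (3) and convexity, these are the maxima of $F$ and $G$ on $I_\sigma$. Choose pairs with
$$F(r)=|r-a|^p-D,\qquad G(l)=|l-b|^p-E.$$
Then $|r-a|>\max(W,|a|)$. Since $r\ge0$, this forces $a<r-W=l$. In the same way $b>r$. Put $A=l-a>0$ and $B=b-r>0$. By convexity of the $p$-th power and (2),
$$\begin{aligned}F(r)+G(l)&=(A+W)^p+(B+W)^p-D-E\\&\le(A+W+B)^p+W^p-D-E\ \le\ \Delta+W^p.\end{aligned}$$
This proves the claim. ∎

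The next lemma is the source of the constants. Let $v\in T$, and let $u\in c_{00}(T_k)$ be supported in $V_v\setminus\{v\}$. For $t\in V_v$ define
$$P(t)=[v,t]^*(u),\qquad L=\min P,\qquad M=\max P,\qquad W=M-L,$$
$$d(t)=\max\big(M-P(t),\,P(t)-L\big).$$
Let $R(t)$ be the supremum of $\sum_i|S_i^*(u)|^p$ over disjoint families of segments that miss $[v,t]$.

**Lemma 5.** *For every $t\in V_v$,*
$$d(t)^p+R(t)\le\kappa_1\|u\|^p,\qquad d(t)^p+W^p+R(t)\le\kappa_2\|u\|^p.$$

*Proof.* We may assume that $\|u\|=1$. Replacing $u$ by $-u$ if necessary, assume that $d(t)=M-P(t)$. Choose $m$ with $P(m)=M$ and put $C=[v,m]$. Let
$$\alpha=\max\{|S^*(u)|:S\subset C\text{ a segment}\},\qquad\beta=(1-\alpha^p)^{1/p}.$$
Every segment $S$ disjoint from $C$ satisfies $|S^*(u)|\le\beta$. For every $s\in V_v$,
$$M-P(s)=(C\setminus[v,s])^*(u)-([v,s]\setminus C)^*(u),$$
and both sets on the right are segments. Hence $W\le\alpha+\beta$. Also $d(t)\le\alpha+b$, where $b=|([v,t]\setminus C)^*(u)|\le\beta$.

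The segment $[v,t]\setminus C$ can be added to any family in the definition of $R(t)$, so $R(t)\le1-b^p$. Since $(\alpha+b)^p-b^p$ is nondecreasing in $b$,
$$d(t)^p+R(t)\le(\alpha+\beta)^p+1-\beta^p=\alpha^p+(\alpha+\beta)^p.$$
Both inequalities follow. ∎

## 4. Inserting a vector into a subtree

**Proposition 6.** *Let $v\in T$ and $x,u\in c_{00}(T_k)$, with $\operatorname{supp}u\subset V_v\setminus\{v\}$.*

1. *If $x$ vanishes on $V_v$, then there is $h\in\mathbb R$ with*
$$\|x+u+he_v\|^p\le\|x\|^p+\kappa_1\|u\|^p.$$
2. *Let $w\in T$, $w>v$. Suppose that $u$ vanishes on $V_w$, and that $\operatorname{supp}x\cap V_v$ is a chain, possibly empty, contained in $V_w\setminus\{w\}$. Then there are $h,h'\in\mathbb R$ with*
$$h+[v,w]^*(u)+h'=0,\qquad|h'|\le2\|u\|,$$
$$\|x+u+he_v+h'e_w\|^p\le\|x\|^p+\kappa_2\|u\|^p.$$

*Proof.* Use the notation of Lemma 5; windows have length $W=M-L$. Every window has the form $I=[L+h,M+h]$ for a unique $h$. Once $I$ is chosen, we use this $h$ and put $H(t)=h+P(t)$. Then
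$$H(t)\in I,\qquad d_I(H(t))=d(t)\qquad(t\in V_v).$$
Write $x^+=x1_{V_v}$ and $x^-=x-x^+$.

**The first profile.** Put
$$F(z)=\|x^-+ze_v\|^p-\|x^-\|^p.$$
In computing the first norm, we may use families consisting of one interval $[s,v]$ and further segments outside $V_v$. So $F$ is a profile, with pairs
$$a=-[s,v]^*(x^-),\qquad D=\|x^-\|^p-\sum_{S\in\mathcal S}|S^*(x^-)|^p.\tag{4}$$
Here $\mathcal S$ is a disjoint family of segments missing $V_v\cup[s,v]$. There are finitely many such pairs, and $D\ge|a|^p$.

We claim that $F$ has a good window. Let $v_1>\dots>v_n$ be the strict ancestors of $v$. Let $I$ be given by Lemma 3 for $Q_i=-\sum_{l=1}^ix(v_l)$, and let $z\in I$. The sum of $x^-+ze_v$ over $[s,v]$ is $z-Q_i$ for some $i$. There are two possibilities.

* Its modulus is at most $W$. The other segments contribute at most $\|x^-\|^p$.
* Its modulus is at most $|Q_l-Q_i|=|[v_i,v_{l+1}]^*(x^-)|$ for some $l<i$. Replacing $[s,v]$ by this subsegment shows that the whole family contributes at most $\|x^-\|^p$.

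Hence $F(z)\le W^p$, which proves the claim.

**Proof of (1).** Here $x=x^-$. Take a window that is good for $F$, and let $y=x+u+he_v$. Consider a disjoint family of intervals. Adding $\{v\}$ if necessary, assume that one member $[s,t]$ contains $v$. Its $y$-sum is $[s,v]^*(x)+H(t)$.

By (d), each other member lies outside $V_v$ or inside $V_v$. Those outside, together with $[s,t]$, contribute at most $\|x+H(t)e_v\|^p$. Those inside contribute at most $R(t)$. By Lemmas 4(1) and 5, the total is at most
$$\|x\|^p+F(H(t))+R(t)\le\|x\|^p+d(t)^p+R(t)\le\|x\|^p+\kappa_1\|u\|^p.$$

**The second profile.** Under the hypotheses of (2), put
$$G(z)=\|x^+-ze_w\|^p-\|x^+\|^p,\qquad\Delta=\|x\|^p-\|x^-\|^p-\|x^+\|^p.$$
By (b), $\Delta\ge0$. As above, $G$ is a profile, with pairs
$$b=[w,t]^*(x^+),\qquad E=\|x^+\|^p-\sum_{S\in\mathcal S'}|S^*(x^+)|^p,\tag{5}$$
where $\mathcal S'$ is a disjoint family of segments in $V_w\setminus[w,t]$.

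List the chain $\operatorname{supp}x^+$ as $w_1<\dots<w_{n'}$, and now put $Q_i=\sum_{l=1}^ix(w_l)$. The sum of $x^+-ze_w$ over $[w,t]$ is $Q_i-z$ for some $i$. For $l<i$, the number $Q_i-Q_l$ is the sum of $x^+$ over the subsegment $[w_{l+1},w_i]$. The argument used for $F$ therefore shows that $G$ has a good window.

Given pairs as in (4) and (5), the family $\mathcal S\cup\mathcal S'\cup\{[s,t]\}$ is disjoint, and $[s,t]^*(x)=b-a$. Therefore
$$\|x\|^p\ge(\|x^-\|^p-D)+(\|x^+\|^p-E)+|b-a|^p.$$
This is the hypothesis (2) of Lemma 4.

**Proof of (2).** Take the window $I$ given by Lemma 4(2), and put $h'=-H(w)$. Then $h+[v,w]^*(u)+h'=0$. Since $0$ and $H(w)$ lie in $I$, we have $|h'|\le W\le2\|u\|$.

Let $y=x+u+he_v+h'e_w$. Consider a disjoint family of intervals, which we may assume covers $v$ and $w$. By (d), a member containing neither node lies in one of
$$T_k\setminus V_v,\qquad V_v\setminus V_w,\qquad V_w.$$
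Its $y$-sum is then its $x^-$-sum, its $u$-sum or its $x^+$-sum, respectively.

Suppose first that one member contains both $v$ and $w$. By the choice of $h'$, its $y$-sum equals its $x$-sum. The family then contributes at most $\|x\|^p+\|u\|^p$, which suffices since $\kappa_2\ge1$.

Otherwise $v\in[s,t]$ and $w\in[s',t']$ for two different members. Then $t\notin V_w$ and $v<s'\le w$. Let $r\in V_v$ be the parent of $s'$. We have
$$[s,t]^*(y)=[s,v]^*(x^-)+H(t),$$
$$[s',t']^*(y)=P(w)-P(r)+h'+[w,t']^*(x^+)=[w,t']^*(x^+)-H(r).$$
Group $[s,t]$ with the members outside $V_v$, and group $[s',t']$ with the other members inside $V_w$. The remaining members contribute at most $R(t)$. By Lemmas 4(2) and 5, the total is at most
$$\begin{aligned}
&\|x^-\|^p+F(H(t))+\|x^+\|^p+G(H(r))+R(t)\\
&\qquad\le\|x\|^p+d(t)^p+W^p+R(t)\ \le\ \|x\|^p+\kappa_2\|u\|^p.
\end{aligned}$$
This completes the proof. ∎

## 5. Proof of Theorem 1(A)

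If $j=2$, we may take $Z=X_k^*$ by Proposition 2. If $j=1$, take $k=0$.

Suppose first that $f$ is a finite linear combination of the functionals $e_t^*$ and, when $j=2$, the functionals $\gamma^*$. Fix $x\in c_{00}(T_k)$ with $\|x\|=1$ and $f(x)\ge0$. We shall find a closed subspace $Y\subset Z$ of finite codimension such that
$$\|f+g\|^q\ge f(x)^q+c_j\|g\|^q\qquad(g\in Y).\tag{6}$$

**The subspace.** Choose a finite set $\Lambda\subset\Gamma$, empty when $j=1$, and an integer $N\ge1$ such that:

* every branch functional occurring in $f$ comes from $\Lambda$;
* the support of $x$ and all nodes occurring in $f$ lie in $\{t\in T:|t|<N\}\cup(\Lambda\times[k])$;
* the nodes $\gamma_N$, $\gamma\in\Lambda$, are distinct.

Let $B=\{t\in T:|t|\le N\}\cup(\Lambda\times[k])$. This set is finite, and its complement is convex. Put
$$Y=\{g\in Z:\ g(e_t)=0\text{ for }t\in B,\ \ \omega_\gamma(g)=0\text{ for }\gamma\in\Lambda\}.$$

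**The test vector.** Fix $g\in Y$, $u\in c_{00}(T_k)$, $a\ge0$ and $\theta>0$. For each node $v$ of level $N$ let $u_v=u1_{V_v\setminus B}$. By the definition of $Y$ and by (b),
$$\sum_vg(u_v)=g(u),\qquad\sum_v\|u_v\|^p\le\|u\|^p.$$
Start with the vector $ax$ and run through the nodes $v$ of level $N$. At each one we add a vector $z_v$ supported in $V_v$. These sets are disjoint, so when we reach $v$ the current vector still agrees with $ax$ on $V_v$.

*Case 1: $v$ lies on no branch in $\Lambda$.* The current vector vanishes on $V_v$. Let $z_v=u_v+he_v$ be given by Proposition 6(1). Then $f(z_v)=0$ and $g(z_v)=g(u_v)$.

*Case 2: $v=\gamma_N$ for some $\gamma\in\Lambda$.* This occurs only when $j=2$. On $V_v$, the current vector is supported in the chain $\{\gamma\}\times[k]$. The sets $V_{\gamma_n}$ decrease to this chain, which misses the finite set $\operatorname{supp}u_v$. Also $g(e_{\gamma_n})\to\omega_\gamma(g)=0$. So we can choose $w=\gamma_n>v$ such that $u_v$ vanishes on $V_w$ and $2\|u_v\|\,|g(e_w)|\le\theta$.

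Let $z_v=u_v+he_v+h'e_w$ be given by Proposition 6(2). Then
$$\gamma^*(z_v)=h+[v,w]^*(u_v)+h'=0.$$
The other functionals occurring in $f$ vanish on $z_v$ because of its support. Hence $f(z_v)=0$. Moreover $|g(z_v)-g(u_v)|=|h'g(e_w)|\le\theta$.

Each step increases the $p$-th power of the norm by at most $\kappa_j\|u_v\|^p$, since $\kappa_1\le\kappa_2$. As $g(x)=0$, the final vector $y=ax+\sum_vz_v$ satisfies
$$\|y\|^p\le a^p+\kappa_j\|u\|^p,\qquad(f+g)(y)\ge af(x)+g(u)-|\Lambda|\theta.$$

**Duality.** Letting $\theta\to0$ gives
$$af(x)+g(u)\le\|f+g\|\,\big(a^p+\kappa_j\|u\|^p\big)^{1/p}.$$
For $b\ge0$, take the supremum over finitely supported $u$ of norm $b\kappa_j^{-1/p}$. This gives
$$af(x)+b\kappa_j^{-1/p}\|g\|\le\|f+g\|\,(a^p+b^p)^{1/p}\qquad(a,b\ge0).$$
Since $\kappa_j^{-q/p}=c_j$, the duality of $\ell_p^2$ and $\ell_q^2$ yields (6).

Finally, let $f\in Z$ be arbitrary. By Proposition 2(1), or by the definition of the predual, there is a finite combination $f_0$ as above with $\|f-f_0\|<\eta/3$. Choose a finitely supported unit vector $x$ with $f_0(x)\ge\max(0,\|f_0\|-\eta/3)$. Then $|f_0(x)-\|f\||\le2\eta/3$. Applying (6) to $f_0$ and using the triangle inequality proves (A). ∎

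## 6. Sharpness

We use a standard observation, valid in every Banach space $Z$. If $\|f\|=1$ and $(g_n)$ is weakly null with $\|g_n\|\ge\varepsilon$, then
$$1+\bar\delta_Z(\varepsilon)\le\liminf_n\max(1,\|f+g_n\|).\tag{7}$$
Indeed, the vectors $g_n'=\varepsilon g_n/\|g_n\|$ are weakly null, so their distance to any closed subspace of finite codimension tends to $0$. Hence $1+\bar\delta_Z(\varepsilon)\le\liminf\|f+g_n'\|$. By convexity, $\|f+g'_n\|\le\max(1,\|f+g_n\|)$.

### Proof of Theorem 1(B)

The space $JT_p^*$ embeds isometrically in each higher odd dual. It therefore suffices to construct vectors for (7) in $(JT_p)_*$ when $j=1$ and in $JT_p^*$ when $j=2$.

Let $(\alpha,\beta)$ attain the maximum defining $\kappa_j$. Put
$$\tau=\frac{\varepsilon}{1-\varepsilon},\qquad\lambda=\frac{\tau}{\kappa_j}(\alpha+\beta)^{p-1},\qquad\mu=\frac{\tau}{\kappa_j}\alpha^{p-1}.$$
Then
$$j\lambda^q+\mu^q=c_j\tau^q,\qquad j\lambda(\alpha+\beta)+\mu\alpha=\tau.\tag{8}$$
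Since $\alpha+\beta\ge1$, we also have $j\lambda\le\tau$.

Fix a branch $\gamma$. For $n\ge1$, let $r_n=\gamma_{n+1}$ and let $s_n$ be the other child of $\gamma_n$. Define
$$f=\frac{(1+\lambda)e_o^*+(j-1)\lambda\gamma^*}{1+j\lambda},\qquad g_n=\frac{(j\lambda+\mu)e^*_{s_n}-j\lambda e^*_{r_n}}{1+j\lambda}.$$
For $j=1$ these functionals belong to the predual. The functional $f$ is a convex combination of $e_o^*$ and $\gamma^*$, and $f(e_o)=1$. So $\|f\|=1$.

By (c), $(g_n)$ is weakly null. Testing on the unit vector $\alpha e_{s_n}-\beta e_{r_n}$ and using (8), we get
$$\|g_n\|\ge\frac{\tau}{1+j\lambda}\ge\frac{\tau}{1+\tau}=\varepsilon.$$

Comparing coordinates gives the identity
$$(1+j\lambda)(f+g_n)=j\lambda\,[o,s_n]^*+\psi_n,$$
where
$$\psi_n=e_o^*-\lambda[\gamma_1,r_n]^*+\mu e_{s_n}^*+(j-1)\lambda\,(\gamma\setminus[o,r_n])^*.$$
The four segments in $\psi_n$ are disjoint. As $j\in\{1,2\}$, (c) and (8) give
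$$\|\psi_n\|^q\le1+j\lambda^q+\mu^q=1+c_j\tau^q.$$
Now $f+g_n$ is a convex combination of $\psi_n$ and the norm-one functional $[o,s_n]^*$. Hence $\|f+g_n\|\le(1+c_j\tau^q)^{1/q}$, and (7) proves (B). ∎

### Proof of Theorem 1(C)

This is the usual iteration argument. Let $|\cdot|$ be an equivalent norm, scaled so that $\|\cdot\|\le|\cdot|\le C\|\cdot\|$. Fix $0<\varepsilon\le1$, and let $\delta\le1$ be the modulus of $|\cdot|$ at $\varepsilon$. We may assume that $\delta>0$.

Start with any $f_0$ such that $|f_0|=1$. By (c) and (7), we can choose distinct nodes $t_0,t_1,\dots$ such that the vectors
$$f_{i+1}=f_i+\varepsilon|f_i|\,\frac{e_{t_i}^*}{|e_{t_i}^*|}$$
satisfy $|f_{i+1}|\ge(1+\delta/2)|f_i|$. Let $m$ be the first index with $|f_m|\ge2$. Then $m\le1+2/\delta\le3/\delta$. By (c),
$$1\le|f_m-f_0|\le2C\varepsilon\,m^{1/q}.$$
Therefore $\delta\le3(2C\varepsilon)^q$. ∎

### The even duals

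The space $JT_p$ itself is AUC, by (b). The following observation decides the question for all the remaining duals.

**Proposition 7.** *For $k\ge1$, the dual of $JT_p$ of order $2k$ satisfies $\bar\delta(1-2^{-1/q})=0$. In particular, it is not AUC.*

*Proof.* By Proposition 2 this space is $X_k$. Fix $\gamma\in\Gamma$ and, for $n\ge1$, put
$$x=e_o+e_{(\gamma,1)},\qquad y_n=(2^{1/q}-1)(e_{\gamma_n}-e_{\gamma_{n+1}}).$$
Then $\|x\|=2$ and $\|y_n\|=2-2^{1/p}$. The sequence $(y_n)$ is weakly null, because $(e_{\gamma_n})$ is weakly Cauchy.

Consider a disjoint family of segments. If one member contains both points of $\operatorname{supp}x$, then it contains the whole support of $x+y_n$, and the family gives the value $2$ in (1). Otherwise Minkowski's inequality bounds the value by $2^{1/p}+\|y_n\|=2$. Thus $\|x+y_n\|=2$. Apply (7) to $x/2$ and $y_n/2$, and recall that $\bar\delta$ is always nonnegative. ∎
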